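# Microlocal cut-off along curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The involutivity theorem suggests that the microsupport of a sheaf is at least half-dimensional. We prove that, for covering dimension, the sharp lower bound in the Tamarkin category is one, whatever the dimension of the base. In fact there are one-dimensional closed sets whose non-linear cut-off functor is arbitrarily close to the identity. The construction works in every symplectic manifold of dimension $2n$. It gives a closed set of covering dimension at most one and Hausdorff dimension at most $n$ whose complement has arbitrarily small stable displacement energy.

## 1. Introduction

A basic constraint in the microlocal theory of sheaves is the involutivity theorem of Kashiwara and Schapira [KS90, Theorem 6.5.4]: microsupports are coisotropic. A subanalytic microsupport is therefore at least half-dimensional, which is the analogue for sheaves of Bernstein's inequality. The non-linear cut-off functors [Tam18, Kuo23, Zha24], however, are attached to arbitrary closed sets. This raises the question of how small a closed set can be while still carrying sheaves.

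Precisely, let $N$ be a manifold of dimension $n\ge1$ and let $\mathscr T(T^*N)$ be its Tamarkin category. An object $F$ has a reduced microsupport $RS(F)\subset T^*N$, and morphisms $\tau_c:F\to T_cF$ which measure energy. For a closed set $Y\subset T^*N$, the cut-off functor $L_Y$ is the left adjoint of the inclusion of the objects with $RS(F)\subset Y$. We write $\dim$ for covering dimension, $\dim_H$ for Hausdorff dimension and $\mathcal H^n$ for Hausdorff measure. A *curve* is a closed set with $\dim\le1$.

Our main result says that one can cut off to a curve and lose almost nothing.

**Theorem A** (Theorems 6.1 and 6.2 below).

1. *Let $X\subset T^*N$ be closed, let $U$ be an open neighborhood of $X$, and let $\varepsilon>0$. There is a curve $Y\subset U$ with $\dim_HY\le n$ such that, for every $F$ with $RS(F)\subset X$, the unit $F\to L_YF$ is invertible up to $\tau_\varepsilon$.*
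2. *For every $F\in\mathscr T(T^*N)$, each non-empty open subset of $RS(F)$ has $\dim\ge1$ and positive $\mathcal H^n$-measure.*

Thus sheaves whose reduced microsupport is a curve are dense for the interleaving distance, and both dimension bounds in (1) are optimal. Table 1 compares this with earlier results.

| Subsets of $T^*N$ | Size | Reference |
|---|---|---|
| microsupports of constructible sheaves | $\dim=n$ | [KS90] |
| $\gamma$-supports of limits of exact Lagrangians, $N$ closed | $\dim\ge n$ | [AHV24] |
| microsupports of arbitrary sheaves | $\dim_H\ge n$ | [GV24] with [Vit22, Proposition 9.14] |
| reduced microsupports of arbitrary sheaves | $\dim\ge1$, sharp for all $n$ | Theorem A |

*Table 1. Lower bounds for non-empty microsupports.*

The Hausdorff bound in (2) is thus essentially known, and we reprove it only because it takes a few lines. Guillermou and Viterbo gave a Cantor set that is involutive but not $\gamma$-coisotropic, so that it is not a microsupport [GV24]. The density theorem of [GVZ26] approximates by iterated cones of cotangent fibers, whose microsupports are half-dimensional.

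Bernstein's inequality also fails in the original conic setting.

**Theorem B** (Theorem 6.4 below). *Every manifold of dimension at least two carries a compactly supported sheaf whose microsupport, away from the zero section, is the cone over a non-empty curve in the cosphere bundle.*

The construction behind these theorems uses no sheaves. For a compact subset $K$ of a symplectic manifold $M$, let $e_{\rm st}(K)$ be the infimum over $k\geq1$ of the displacement energy of $K\times T^k$ in $M\times T^*T^k$, where $T^k$ is the zero section. Let $\mathcal H^n_\infty(K)$ be the infimum of $\sum(\operatorname{diam}K_i)^n$ over countable covers of $K$.

**Theorem C** (Section 7 below). *Let $M$ be a symplectic manifold of dimension $2n$ and let $\varepsilon>0$.*

1. *There is a curve $Y\subset M$ with $\dim_HY\le n$ such that $e_{\rm st}(K)<\varepsilon$ for all compact $K\subset M\setminus Y$. If $M$ is closed, then $Y$ meets every symplectic ball of capacity greater than $\varepsilon$, it meets its image under every symplectomorphism, and $\dim_HY=n$.*
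2. *Every neighborhood of a compact set $X$ contains a compact curve $Y$ with $\dim_HY\le n$ and $e_{\rm st}(X)\le e_{\rm st}(Y)+\varepsilon$.*
3. *If $K$ is compact and $\mathcal H^n(K)=0$, then $e_{\rm st}(K)=0$. In $\mathbb R^{2n}$ one has $e_{\rm st}(K)\le Cn\,\mathcal H^n_\infty(K)^{2/n}$, with a universal constant $C$.*

Part (1) should be compared with Biran's Lagrangian barriers in polarized Kähler manifolds [Bir01] and with the symplectic barriers of [HHO24]. Here the manifold is arbitrary and the barrier is a curve of measure zero. Part (3) is a version, for arbitrary compact sets and stable energy, of Viterbo's isoperimetric inequality for Lagrangian submanifolds [Vit00].

The idea is the following. A Lagrangian may be unable to avoid a symplectic submanifold of codimension two, because of an intersection number. But averaging a sheaf $F$ over a circle of small Hamiltonian flows gives a sheaf close to $F\oplus F[-1]$ whose microsupport does avoid that submanifold. We remove countably many such submanifolds at a summable cost in energy. What remains lies locally in Nöbeling's one-dimensional space. The cut-off functor then turns the approximate direct summand $F$ into an actual approximation.

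Displacing non-coisotropic submanifolds, after stabilization if necessary, is a known technique [LS94, Pol95, Sch06, Gür08], and Lemma 4.2 is a form of it. What we add is a version with $C^0$ control which can be iterated indefinitely, together with its consequences.

### Conventions

Manifolds are smooth, second countable and without boundary. We fix a field $\mathbf k$, and $\operatorname{Sh}(N)$ is the stable $\infty$-category of sheaves of complexes over $\mathbf k$. The curves we construct do not depend on $\mathbf k$. We write $\dot{SS}$ for the microsupport minus the zero section. The time of a Hamiltonian isotopy is $u\in[0,1]$.

## 2. Sheaves and cut-off functors

We use coordinates $(q,t;p,\tau)$ on $T^*(N\times\mathbb R)$ and identify $J^1N$ with $\{\tau>0\}/\mathbb R_{>0}$. Let $\operatorname{Sh}_{\ge0}(N\times\mathbb R)$ consist of the sheaves with microsupport in $\{\tau\ge0\}$, and let $T_c$ be translation in $t$. On this category there are natural morphisms $\tau_c:F\to T_cF$ for $c\ge0$. They compose additively and are compatible with proper direct images along $N$ [GS14].

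The category $\mathscr T(T^*N)\subset\operatorname{Sh}_{\ge0}(N\times\mathbb R)$ is the left orthogonal of the sheaves with microsupport in $\{\tau\le0\}$. The set $RS(F)$ is the closure of
$$\{(q,p/\tau):(q,t;p,\tau)\in SS(F),\ \tau>0\}.$$
An object of $\mathscr T(T^*N)$ with empty reduced microsupport is zero. Every object is the colimit of the $T_{-c}F$ as $c\downarrow0$. Hence
$$\tau_c(F)=0\ \text{ for all }c>0\quad\Longrightarrow\quad F=0.\tag{2.1}$$

**Proposition 2.1** ([GKS12], [AI20, Section 4]). *Let $H$ be a compactly supported time-dependent Hamiltonian on $T^*N$ or on $J^1N$. There is an autoequivalence $K_H$ of $\operatorname{Sh}(N\times\mathbb R)$ which moves $\dot{SS}$ by the time-one map of the homogeneous Hamiltonian $\tau H$. In the first case it preserves $\mathscr T(T^*N)$ and moves $RS$ by the time-one map of $H$. In the second case it preserves compactness of supports.*

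*If $F\in\operatorname{Sh}_{\ge0}(N\times\mathbb R)$ and $a>\int_0^1\max|H_u|\,du$, then $\tau_{2a}(F)$ factors as $F\to T_aK_HF\to T_{2a}F$.*

The last assertion is the interleaving estimate of Asano and Ike for a family of sheaves whose microsupport satisfies $|\sigma|\le\tau\max|H_u|$, where $\sigma$ is dual to $u$. The quantized isotopy satisfies this bound in both cases.

**Proposition 2.2** ([Zha24, Sections 4, 5 and 7], [Kuo23], [KSZ23]). *Let $Z\subset T^*N$ be closed, with complement $V$. The objects with $RS(F)\subset Z$ are closed under colimits. There is a fiber sequence $L_V\to\mathrm{id}\to L_Z$ of functors commuting with $T_c$ and $\tau_c$, with the following properties.*

1. *$L_VF=0$ if and only if $RS(F)\subset Z$. In general, $RS(L_VF)\cap V=RS(F)\cap V$.*
2. *(Cut-off lemma.) $RS(L_VF)\subset\overline V$.*
3. *(Wrapping formula.) $L_ZF\simeq\varinjlim K_{H_j}F$ for any increasing sequence of functions $H_j\ge0$, compactly supported in $V$ and tending to $+\infty$ pointwise on $V$.*

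**Definition 2.3.** We say that $F$ is an *$a$-retract* of $F'$ if $\tau_{2a}(F)$ factors through $T_aF'$.

**Lemma 2.4.** *Suppose that $F_{j-1}$ is an $a_j$-retract of $F_j$ for all $j\ge1$, and that $a=\sum a_j<\infty$. Put $c_j=\sum_{i>j}a_i$. Then $F_0$ is an $a$-retract of a sequential colimit $F_\infty=\varinjlim T_{-c_j}F_j$, and*
$$SS(F_\infty)\subset\bigcap_j\overline{\bigcup_{i\ge j}SS(T_{-c_i}F_i)}.$$

*Proof.* Choose $f_j:F_{j-1}\to T_{a_j}F_j$ and $g_j:F_j\to T_{a_j}F_{j-1}$ with $T_{a_j}g_j\circ f_j=\tau_{2a_j}$. The $f_j$ define the colimit. Composing $g_j,\dots,g_1$ and then $\tau_{2c_j}$ gives morphisms
$$h_j:T_{-c_j}F_j\to T_{a-2c_j}F_0\to T_aF_0 .$$
Naturality of $\tau$ gives $h_jf_j=h_{j-1}$, and $h_0=\tau_{2a}$. Writing the colimit as a mapping telescope, we obtain $F_\infty\to T_aF_0$ restricting to every $h_j$. The microsupport estimate is [Zha24, Corollary 3.5]. ∎

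## 3. Hamiltonian families

Let $M$ be a symplectic manifold with a complete Riemannian distance $d$.

**Definition 3.1.** A *family* on $M$ is a compactly supported smooth function $G:[0,1]\times M\times T^k\to\mathbb R$. For $\xi\in T^k$, let $\varphi^u_\xi$ be the Hamiltonian isotopy generated by $G(\cdot,\cdot,\xi)$. Put
$$A_G(z,\xi)=\int_0^1(\partial_\xi G_u)(\varphi^u_\xi(z),\xi)\,du\in\mathbb R^k,\qquad \|G\|=2\int_0^1\max|G_u|\,du .$$
The *relation* of $G$ is
$$R_G=\{(z,\varphi^1_\xi(z)):A_G(z,\xi)=0\}\subset M\times M .$$
For $X\subset M$, let $G(X)$ be the set of $z'$ with $(z,z')\in R_G$ for some $z\in X$. We call $G$ *$\delta$-small* if $\|G\|<\delta$ and $d(z,z')<\delta$ for all $(z,z')\in R_G$.

If $G$ is supported in an open set $O$, then $R_G$ is the diagonal outside $O$, and it relates points of $O$ only to points of $O$.

**Lemma 3.2.**

1. *If $X$ is closed, then $G(X)$ is closed.*
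2. *For two families $G,G'$ there is a family $G'G$ with $R_{G'G}=R_{G'}\circ R_G$ and $\|G'G\|=\|G'\|+\|G\|$.*
3. *The family $\overline G_u=-G_{1-u}$ has the same norm as $G$, and its relation is the transpose of $R_G$.*
4. *There is a compactly supported Hamiltonian $\widetilde G$ on $M\times T^*T^k$, with $2\int\max|\widetilde G_u|\,du\le\|G\|$, whose time-one map satisfies*
$$\Phi_G(z,\xi,0)=(\varphi^1_\xi(z),\xi,\pm A_G(z,\xi)).$$

*Proof.* (1) The map $(z,\xi)\mapsto\varphi^1_\xi(z)$ is proper.

(2) Reparametrize time so that both Hamiltonians vanish near $u=0,1$, and concatenate them, using independent parameters $\xi,\xi'$. Then
$$A_{G'G}(z,\xi,\xi')=\big(A_G(z,\xi),\,A_{G'}(\varphi^1_\xi(z),\xi')\big).$$

(3) Trajectories are traversed backwards, and $A$ changes sign.

(4) Regard $G$ as a function on $M\times T^*T^k$ independent of the fiber coordinate $s$. Its flow keeps $\xi$ fixed and satisfies $\dot s=\pm\partial_\xi G$, the sign depending only on conventions. So $s$ is bounded along trajectories starting from $s=0$. Multiply $G$ by a cut-off function of $s$ which equals $1$ on a large ball. ∎

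There is a contact variant. A *contact family* is a compactly supported function $G$ on $[0,1]\times J^1N\times T^k$. We apply Definition 3.1 to the homogeneous Hamiltonian $\tau G$ on $\{\tau>0\}$. Its flow commutes with dilations and $A$ is homogeneous, so the relation descends to $J^1N$. We define $\|G\|$ by the same formula, and smallness by a complete metric on $J^1N$. Parts (1) and (4) of Lemma 3.2 hold with the same proofs, $\widetilde G$ being now a function on $J^1(N\times T^k)$.

**Proposition 3.3.** *Let $a>\|G\|/2$.*

1. *If $G$ is a family on $T^*N$, then every $F\in\mathscr T(T^*N)$ is an $a$-retract of an object $G\cdot F\in\mathscr T(T^*N)$ with $RS(G\cdot F)\subset G(RS(F))$.*
2. *Let $G$ be a contact family, and suppose that $\dot{SS}(F)$ lies in the cone over a compact set $X\subset J^1N$. Then $F$ is an $a$-retract of a sheaf $G\cdot F$ whose $\dot{SS}$ lies in the cone over $G(X)$. If $F$ has compact support, so does $G\cdot F$.*

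*Proof.* Let $\pi:N\times T^k\times\mathbb R\to N\times\mathbb R$ be the projection, and set
$$G\cdot F=\pi_*K_{\widetilde G}\,\pi^*F .$$
The microsupport of $\pi^*F$ is $SS(F)\times T^k$, and $K_{\widetilde G}$ moves it by $\Phi_G$. The proper direct image retains only covectors with $s=0$ [KS90, Proposition 5.4.4]. By Lemma 3.2(4), these come from the zeros of $A_G$. This proves the microsupport estimates.

By Proposition 2.1, $\pi^*F$ is an $a$-retract of $K_{\widetilde G}\pi^*F$. Hence $\pi_*\pi^*F$ is an $a$-retract of $G\cdot F$. Finally, $F$ is a direct summand of $\pi_*\pi^*F\simeq F\otimes\Gamma(T^k;\mathbf k)$. ∎

## 4. Removable sets

**Definition 4.1.** A compact set $C\subset M$ is *removable* if for every $\delta>0$ there is a $\delta$-small family $G$ with $G(M)\cap C=\varnothing$. In $J^1N$ we use contact families.

**Lemma 4.2.** *Let $f,g$ be smooth functions defined near a compact set $C$. If $f=g=0$ and $\{f,g\}\ne0$ on $C$, then $C$ is removable. The same holds for $C\subset J^1N$, with $f,g$ homogeneous of degree one.*

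*Proof.* Choose a neighborhood $O$ of $C$ on which $\{f,g\}\neq0$, and a cut-off function $\chi$ equal to $1$ on $O$. For $\vartheta\in S^1$ and $\eta>0$, put
$$h_\vartheta=f\cos\vartheta+g\sin\vartheta,\qquad G=\eta\,\chi\,h_\vartheta .$$
This family is $\delta$-small when $\eta$ is small. Moreover, for small $\eta$, every trajectory $z(u)$ with $z(1)\in C$ stays in $O$.

Along such a trajectory, the function $\partial_\vartheta h_\vartheta$ has derivative
$$\pm\eta\{h_\vartheta,\partial_\vartheta h_\vartheta\}=\pm\eta\{f,g\}\ne0 ,$$
and it vanishes at $u=1$. It therefore has a constant non-zero sign on $[0,1)$, and
$$A_G(z(0),\vartheta)=\eta\int_0^1(\partial_\vartheta h_\vartheta)(z(u))\,du\ne0 .$$
So no point of $C$ belongs to $G(M)$. The proof in the homogeneous case is identical, with $\chi$ of degree zero. ∎

This lemma is all we need for covering dimension. For Hausdorff dimension we have to remove much larger sets, and we begin in the plane.

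**Lemma 4.3.** *There are a compact set $\Gamma\subset[0,1]^2\subset\mathbb C$ and a constant $C_1\ge1$ with the following properties.*

1. *$\Gamma$ lies in a countable union of horizontal and vertical lines. For $0<r\le1$, its $r$-neighborhood has area at most $C_1r$.*
2. *For every open set $W\supset\Gamma$ there is a family $G$ on $\mathbb C$, supported in $(0,1)^2$, with $\|G\|\le C_1$ and $G(\mathbb C)\cap[0,1]^2\subset W$.*

*Proof.* By the proof of Lemma 4.2, there is a family $G^0$ supported in the open unit disc with $0\notin G^0(\mathbb C)$. Since $G^0(\mathbb C)$ is closed, it misses a disc centered at $0$ of area $c\pi$, for some $c\in(0,1)$.

Let $R$ be an open rectangle, and let $K\subset R$ be a smooth closed disc with $|K|<c|R|$. By Moser's argument, there is a diffeomorphism from the unit disc onto $R$ which multiplies the area form by $|R|/\pi$ and takes a disc centered at $0$ onto $K$. Transport $G^0$ by this diffeomorphism and multiply it by $|R|/\pi$. The result is a family supported in $R$, of norm $C_0|R|$ with $C_0=\|G^0\|/\pi$, whose image misses $K$.

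Put $R_0=(0,1)^2$. Cut $R_m$ by a segment into two open rectangles $R'_m$ and $R_{m+1}$, with $|R'_m|=c|R_m|$. Use vertical and horizontal segments alternately, so that $\operatorname{diam}R_m$ decreases geometrically. Define
$$\Gamma=[0,1]^2\setminus\bigcup_mR'_m .$$
This set is the union of the $\partial R'_m$ and one point. Given $r$, choose $m_0=O(1+|\log r|)$ with $\operatorname{diam}R_{m_0}\le r$. Then $\Gamma\subset\overline{R_{m_0}}\cup\bigcup_{m<m_0}\partial R'_m$. So its $r$-neighborhood has area
$$O\Big(r\sum_m\operatorname{diam}R_m+(m_0+1)r^2\Big)=O(r),$$
which proves (1).

For (2), the compact set $[0,1]^2\setminus W$ is contained in a union of smooth closed discs $K_m\subset R'_m$, for $0\le m\le m_1$. Let $G_m$ be a family supported in $R_m$, of norm $C_0|R_m|$, whose image misses $K_m$. If $m'>m$, then $R_{m'}$ is disjoint from $K_m$, so $G_{m'}$ preserves the property of missing $K_m$. Hence the image of $G_{m_1}\cdots G_0$ misses every $K_m$. Its norm is at most $C_0\sum_m(1-c)^m=C_0/c$. ∎

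A *Darboux cube* is a product $Q=S_1\times\dots\times S_n$ of closed squares of equal size, with sides parallel to the axes, inside a Darboux chart of $M$. Subdivide each $S_i$ into squares of side $h$, and put a rescaled copy of $\Gamma$ in each of them. Let $\Gamma_{i,h}\subset S_i$ be the union of these copies, and put
$$\Gamma_h(Q)=\Gamma_{1,h}\times\dots\times\Gamma_{n,h}.$$
This compact set lies in a countable union of affine $n$-planes.

**Proposition 4.4.** *For every open set $W\supset\Gamma_h(Q)$ there is a family $G$ with*
$$G(M)\cap Q\subset W,\qquad\|G\|\le nC_1h^2 .$$
*Given $\delta>0$, this family is $\delta$-small as soon as $h$ is small enough. The bound on $h$ is independent of $W$ and uniform under small translations of $Q$.*

*Proof.* Choose open sets $W_i\supset\Gamma_{i,h}$ with $Q\cap\prod W_i\subset W$. Rescale a family from Lemma 4.3 and repeat it in every small square of $S_i$, using the same parameter $\xi$ in all squares. This gives a planar family $P^i$ with $\|P^i\|\le C_1h^2$ and $P^i(\mathbb C)\cap S_i\subset W_i$.

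Let $z'$ denote the coordinates other than $z_i$. Fix a cut-off function $\chi_i(z')\in[0,1]$, independent of $h$, which equals $1$ near $\prod_{j\ne i}S_j$ and has support close to this set. Put
$$G^i=\chi_i(z')\,P^i(z_i,\xi).$$
Along its flow, $z_i$ stays in one small square, and $z'$ moves by at most $C_1h^2\sup|d\chi_i|$. So the flow moves points by $O(h)$.

The flow preserves $Q$ and its complement. On $Q$ it fixes $z'$, and there the relation of $G^i$ is the product of $R_{P^i}$ with the diagonal. Hence $G=G^n\cdots G^1$ satisfies $G(M)\cap Q\subset\prod W_i$, and the bounds follow. ∎

**Corollary 4.5.** *A compact set $C$ with $\mathcal H^n(C)=0$, contained in the interior of a Darboux cube $Q$, is removable.*

*Proof.* The projection of $C$ along any $n$-plane has Lebesgue measure zero. So almost every translate of $\Gamma_h(Q)$ misses $C$. Apply Proposition 4.4 to a small such translate of $Q$, with $W=M\setminus C$. ∎

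A similar general position argument is used in [GZ24].

## 5. Construction of the curve

**Proposition 5.1.** *Let $M$ be a symplectic manifold of dimension $2n$. Let $X\subset M$ be closed, let $U$ be an open neighborhood of $X$, let $E$ be compact with $\mathcal H^n(E)=0$, and let $\varepsilon>0$. There are families $G_1,G_2,\dots$ and closed sets $U\supset Y_0\supset Y_1\supset\cdots$ such that, with*
$$X_0=X,\qquad X_j=G_j(X_{j-1}),\qquad Y=\bigcap_jY_j,$$
*the following hold.*

1. *$\sum\|G_j\|<\varepsilon$ and $X_j\subset Y_j$. If $X$ is compact, so is $Y_0$.*
2. *$\dim Y\le1$.*
3. *$\dim_HY\le n$ and $Y\cap E=\varnothing$.*

*The same holds, without (3), for $M=J^1N$ and contact families.*

*Proof.* Choose the complete metric so that the closed $1$-neighborhood of $X$ lies in $U$.

*Step 1: coordinates.* Near each point of $M$ there are coordinates $\ell_1,\ell_2,\dots$ such that $\{\ell_a,\ell_b\}$ is nowhere zero for all $a\ne b$. Indeed, a non-zero skew form has no vanishing off-diagonal entry in a generic basis, and this condition persists near the point. In the contact case we take the bracket of the $\ell_a$ as functions of degree zero on $\{\tau>0\}$. It again defines a non-zero skew form on each cotangent space of $J^1N$.

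Cover $M$ by countably many compact sets $B$, each contained in such a chart. For $a\ne b$ and $r,r'\in\mathbb Q$, the set
$$B\cap\{\ell_a=r,\ \ell_b=r'\}\tag{5.1}$$
is removable by Lemma 4.2. In the contact case, apply the lemma to $f=\tau(\ell_a-r)$ and $g=\tau(\ell_b-r')$. On their common zero set, $\{f,g\}=\tau^2\{\ell_a,\ell_b\}$.

*Step 2: a list of tasks.* Arrange the following countably many tasks in a sequence. In the contact case we use only (a).

- (a) One task for each set (5.1).
- (b) One task for each of finitely many compact sets with union $E$, each contained in the interior of a Darboux cube.
- (c) One task for each pair $(Q,m)$, where $m\ge1$ and $Q$ belongs to a fixed countable cover of $M$ by Darboux cubes.

For any task and any $\delta>0$, we choose a compact set $C$ and a $\delta$-small family $G$ with $G(M)\cap C=\varnothing$. In cases (a) and (b), $C$ is the given set, which is removable by Step 1 and Corollary 4.5.

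In case (c), first choose $h$ small enough for Proposition 4.4. Since $\Gamma_h(Q)$ has Hausdorff dimension at most $n$, it is contained in a union $W$ of open balls satisfying
$$\sum(\operatorname{diam})^{n+1/m}<1/m .$$
Take $C=Q\setminus W$ and the family given by Proposition 4.4.

*Step 3: induction.* Put $r_0=1$. Given $X_{j-1}$ and $r_{j-1}$, perform the $j$-th task with
$$\delta=\min(r_{j-1}/2,\ 2^{-j-1}\varepsilon).$$
This gives $C_j$ and $G_j$. The closed set $X_j$ misses the compact set $C_j$, so we can choose
$$0<r_j<\min\big(r_{j-1}/2,\ d(X_j,C_j)\big).$$
Let $Y_j$ be the closed $r_j$-neighborhood of $X_j$. Since $X_j$ lies within $r_{j-1}/2$ of $X_{j-1}$, we have $Y_j\subset Y_{j-1}$. Also $Y_j\cap C_j=\varnothing$. This proves (1), and shows that $Y$ misses every $C_j$.

*Step 4: dimensions.* By the tasks (a), each point of $Y\cap B$ has at most one rational coordinate. The set of such points in Euclidean space is Nöbeling's space, of covering dimension one. The countable closed sum theorem gives $\dim Y\le1$; see [HW41, Chapters III–IV] for both facts.

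The tasks (b) give $Y\cap E=\varnothing$. The tasks (c) give $\mathcal H^\alpha(Y\cap Q)=0$ for every $\alpha>n$ and every $Q$ in the cover. ∎

## 6. Cut-off along a curve

**Theorem 6.1.** *Let $X\subset T^*N$ be closed, let $U\supset X$ be open, and let $\varepsilon>0$. There is a curve $Y\subset U$ with $\dim_HY\le n$ and with the following property. For every $F\in\mathscr T(T^*N)$ with $RS(F)\subset X$, the unit $\iota:F\to L_YF$ admits a morphism $v:L_YF\to T_\varepsilon F$ such that*
$$v\circ\iota=\tau_\varepsilon(F),\qquad T_\varepsilon\iota\circ v=\tau_\varepsilon(L_YF).$$

*Proof.* Take $G_j$, $Y_j$ and $Y$ from Proposition 5.1. Choose $a_j>\|G_j\|/2$ with $\sum a_j=\varepsilon/2$. Put $F_0=F$ and $F_j=G_j\cdot F_{j-1}$.

By Proposition 3.3, $RS(F_j)\subset Y_j$ and $F_{j-1}$ is an $a_j$-retract of $F_j$. By Lemma 2.4, $F$ is an $\varepsilon/2$-retract of an object $F_\infty$ with $RS(F_\infty)\subset\bigcap Y_j=Y$.

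Let $V=T^*N\setminus Y$. Then $L_VF_\infty=0$, so $\tau_\varepsilon(L_VF)=0$. By naturality of $\tau_\varepsilon$, the composite $L_VF\to F\to T_\varepsilon F$ vanishes. Thus $\tau_\varepsilon(F)=v\circ\iota$ for some $v$.

The morphisms $T_\varepsilon\iota\circ v$ and $\tau_\varepsilon(L_YF)$ agree after composition with $\iota$. Their target has reduced microsupport in $Y$, so they agree by adjunction. ∎

The same families show that one cannot do better.

**Theorem 6.2.** *Let $F\in\mathscr T(T^*N)$, and let $O\subset T^*N$ be an open set meeting $RS(F)$. Then*
$$\mathcal H^n(RS(F)\cap O)>0\qquad\text{and}\qquad\dim(RS(F)\cap O)\ge1 .$$

*Proof.* Suppose that $\mathcal H^n(RS(F)\cap O)=0$. Take a small closed ball $B\subset O$ centered at a point of $RS(F)$, and a smaller concentric open ball $V$. By Corollary 4.5, $C=RS(F)\cap B$ is removable.

Let $G$ be $\delta$-small with $G(T^*N)\cap C=\varnothing$. Then $\overline G(C)=\varnothing$. For small $\delta$ it follows that $\overline G(RS(F))$ misses $V$, so $L_V(\overline G\cdot F)=0$. By Proposition 3.3, $\tau_\delta(L_VF)=0$. Hence $L_VF=0$ by (2.1), contradicting Proposition 2.2(1).

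For the second assertion we first prove a claim. Let $C$ be a compact, relatively open subset of $RS(F)$, and let $V$ be an open set with
$$V\cap RS(F)=\overline V\cap RS(F)=C .$$
We claim that $RS(L_VF)=C$. In the wrapping formula, choose every $H_j$ constant near $C$. Its flow then fixes $RS(F)$ pointwise, so $RS(L_{T^*N\setminus V}F)\subset RS(F)$. Hence $RS(L_VF)\subset RS(F)$, and the claim follows from Proposition 2.2(1) and (2).

Now suppose that $RS(F)\cap O$ is zero-dimensional. Being locally compact, it has a non-empty compact open subset $C$. By the claim, we may assume that $RS(F)=C$.

Fix $\delta>0$. Points are removable, so each point has a neighborhood $W$ with $\overline G(W)=\varnothing$ for some $\delta$-small family $G$. By Proposition 3.3, $\tau_\delta$ vanishes on every object whose reduced microsupport lies in $W$.

Partition $C$ into finitely many compact open subsets $C_i$, each contained in such a neighborhood. Choose open sets $V_i\supset C_i$ with disjoint closures. By the claim, $RS(L_{V_i}F)=C_i$. The cofiber of
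$$\bigoplus_iL_{V_i}F\to F$$
has reduced microsupport contained in $C$ and disjoint from every $V_i$, so it is zero. Therefore $\tau_\delta(F)=0$. By (2.1), $F=0$, a contradiction. ∎

**Example 6.3.** Let $N$ be closed and let $F=\mathbf k_{N\times[0,\infty)}$. Take for $X$ the zero section and for $U$ any bounded neighborhood of it. Then $\tau_c(L_YF)\ne0$ for all $c\ge0$. Thus $RS(L_YF)$ is a compact set, non-displaceable by Tamarkin's theorem [Tam18], whose non-empty open subsets all have covering dimension $1$ and Hausdorff dimension $n$. In particular, the bound of [AHV24] in Table 1 fails, for $n\geq2$, for sheaves arbitrarily close to the quantization of the zero section.

We turn to conic microsupports.

**Theorem 6.4.** *Let $F$ be a sheaf on $N\times\mathbb R$ such that $\dot{SS}(F)$ lies in the cone over a compact set $X\subset J^1N$. For every open set $U\supset X$ and every $a>0$, the sheaf $F$ is an $a$-retract of a sheaf $F_\infty$ such that $\dot{SS}(F_\infty)$ is the cone over a compact curve in $U$. Moreover, Theorem B holds.*

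*Proof.* Apply the contact version of Proposition 5.1 with $\varepsilon=2a$. Construct $F_j$ and $F_\infty$ as in Theorem 6.1, using Proposition 3.3(2). Then $\dot{SS}(T_{-c_j}F_j)$ lies in the cone over $T_{-c_j}Y_j$. The $Y_j$ are compact and decreasing, and $c_j\to0$. By Lemma 2.4, $\dot{SS}(F_\infty)$ lies in the cone over $Y$.

For Theorem B, let $m\ge2$ and $N=\mathbb R^{m-1}$. Take a non-zero smooth function $\beta\ge0$ on $N$ with compact support, and put
$$F=\mathbf k_{\{0\le t<\beta(q)\}} .$$
This compactly supported sheaf is the fiber of $\mathbf k_{\{t\ge0\}}\to\mathbf k_{\{t\ge\beta(q)\}}$, so it satisfies the hypothesis. Choose $2a<\max\beta$. Then $\tau_{2a}(F)\ne0$, so $F_\infty\neq0$.

Each $F_j$ has compact support and is locally constant outside a fixed ball containing the projection of $Y_0$. It therefore vanishes outside that ball. So $F_\infty$ has compact support. It is non-zero, hence not locally constant, and $\dot{SS}(F_\infty)\ne\varnothing$. Extension by zero from a chart carries this example to any manifold of dimension $m$. ∎

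## 7. Results for symplectic manifolds

**Lemma 7.1.** *Let $G$ be a family and let $K$ be compact.*

1. *If $G(K)\cap K=\varnothing$, then $e_{\rm st}(K)\le\|G\|$.*
2. *In general, $e_{\rm st}(K)\le e_{\rm st}(G(K))+2\|G\|$.*

*Proof.* (1) By Lemma 3.2(4), $\Phi_G$ displaces $K\times T^k$.

(2) Suppose that $\Psi$ displaces $G(K)\times T^l$. On $M\times T^*T^k\times T^*T^l\times T^*T^k$, consider
$$\Phi_{\overline G}\circ\Psi\circ\Phi_G ,$$
where each of the three maps acts on $M$ and on its own cotangent factor. Suppose this composite takes a point of $K\times T^{2k+l}$ into $K\times T^{2k+l}$.

Each fiber coordinate is changed by only one of the maps, so all fiber coordinates vanish at both intermediate points. The $M$-components of both intermediate points then lie in $G(K)$. This contradicts the choice of $\Psi$.

Finally, cutting off in the conserved fiber coordinates makes the three Hamiltonians compactly supported without increasing their Hofer lengths. ∎

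Call a function $H\ge0$ *admissible* if it equals $0$ and $\max H$ on non-empty open sets and has no non-constant contractible orbit of period at most one. Usher's energy–capacity inequality [Ush10] states that, on any closed symplectic manifold, the maximum of an admissible function is at most the displacement energy of its support. We need its stabilized form, obtained as in [Sch06].

**Lemma 7.2.** *Let $M$ be closed. If $K$ contains a symplectic ball of capacity $c$, then $e_{\rm st}(K)\ge c$. Moreover, $e_{\rm st}(M)=\infty$.*

*Proof.* A compactly supported Hamiltonian diffeomorphism displacing $K\times T^k$ also displaces $K\times\{|s|\le r\}$ for some $r>0$. Make $s$ periodic with a large period, so that this takes place in the closed manifold $M\times T^{2k}$.

Let $\kappa(s)\in[0,1]$ be supported in $\{|s|\le r\}$ and equal to $1$ near $0$. Let $H$ be admissible and supported in $K$, or a positive constant if $K=M$. Along the flow of $\kappa H$, the coordinate $s$ is constant and $\xi$ moves with constant velocity. This velocity vanishes on a contractible orbit, and it follows that $\kappa H$ is admissible.

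Hence $\max H\le e_{\rm st}(K)$. In a ball of capacity $c$, one can take $\max H$ arbitrarily close to $c$. If $K=M$, it can be arbitrarily large. ∎

*Proof of Theorem C.* (1) Apply Proposition 5.1 with $X=M$. A compact set $K$ disjoint from $Y$ is disjoint from some $Y_j$, and hence from $(G_j\cdots G_1)(M)$. Lemma 7.1(1) gives $e_{\rm st}(K)<\varepsilon$.

Now let $M$ be closed. The assertion about balls follows from Lemma 7.2. Next, any two families satisfy
$$G(M)\cap G'(M)\ne\varnothing .\tag{7.1}$$
Otherwise $(\overline GG')(M)=\varnothing$, and $e_{\rm st}(M)$ would be finite by Lemma 7.1(1).

Let $\psi$ be a symplectomorphism. Apply (7.1) to $G=G_j\cdots G_1$ and $G'=G\circ\psi^{-1}$, for which $G'(M)=\psi(G(M))$. We get $Y_j\cap\psi(Y_j)\ne\varnothing$ for all $j$, so $Y\cap\psi(Y)\ne\varnothing$ by compactness.

If $\mathcal H^n(Y)$ were zero, Proposition 5.1 with $E=Y$ would give a second such set $Y'$ disjoint from $Y$. Then $Y_j\cap Y'_j=\varnothing$ for large $j$, contradicting (7.1). So $\dim_HY=n$.

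(2) Apply Proposition 5.1 with $\varepsilon/2$. A diffeomorphism displacing $Y\times T^l$ also displaces $Y_j\times T^l$ for large $j$. Since $(G_j\cdots G_1)(X)\subset Y_j$, Lemma 7.1(2) gives the inequality.

(3) If $\mathcal H^n(K)=0$, apply Proposition 5.1 with $X=M$ and $E=K$. As in (1), $e_{\rm st}(K)<\varepsilon$ for every $\varepsilon>0$.

Now let $K\subset\mathbb R^{2n}$ be compact, and let $h>C_1\mathcal H^n_\infty(K)^{1/n}$. Cover $K$ by sets of diameters $r_i$ with $\sum(C_1r_i/h)^n<1$. Let $\Lambda\subset\mathbb C$ be the union of the translates of $h\Gamma$ by $h\mathbb Z^2$.

By Lemma 4.3(1), the proportion of $v\in[0,h]^{2n}$ for which $\Lambda^n+v$ meets the $i$-th set is at most $(C_1r_i/h)^n$. So some translate $\Lambda^n+v$ misses $K$. Apply Proposition 4.4 to a large cube of the translated grid containing $K$, with $W=\mathbb R^{2n}\setminus K$. Lemma 7.1(1) gives $e_{\rm st}(K)\le nC_1h^2$. This proves the inequality with $C=C_1^3$. ∎

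**Remark 7.3.** Apply Theorem C(2) to a ball in $\mathbb R^{2n}$, using Lemma 7.2 in a large torus. Every neighborhood of a ball of capacity $c$ contains a compact curve with stable displacement energy at least $c-\varepsilon$. The Urysohn widths of a curve vanish in all positive dimensions. Thus Hausdorff content bounds stable displacement energy, by Theorem C(3), whereas none of these widths does.

**Remark 7.4.** We do not know whether Theorem C(3) holds for ordinary displacement energy, or whether the curve in Theorem B can also be given the Hausdorff dimension of a Legendrian.
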